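\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmNoNum}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\allowdisplaybreaks

\begin{document}

\title[Identities between restricted sums of multiple zeta values]{Algebraic identities between restricted sums of multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sums of multiple zeta values of given weight and depth whose first entry lies in a given congruence class. For all moduli and all depths, we determine every polynomial identity between such sums that holds in infinitely many weights. All of them follow from the sum formula and from two formulas in depth two, due to Gangl, Kaneko and Zagier (modulo $2$) and to Machide (modulo $6$). The result concerns the real numbers themselves and assumes no transcendence conjecture. Along the way we extend a limit formula of Ma to a complete asymptotic expansion in every depth.
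\end{abstract}

\maketitle

\section{Introduction and main result}

For positive integers $k_1,\dots,k_\ell$ with $k_1\geq 2$, the multiple zeta value of weight $k=k_1+\dots+k_\ell$ and depth $\ell$ is
$$\zeta(k_1,\dots,k_\ell)=\sum_{m_1>\dots>m_\ell>0}\frac{1}{m_1^{k_1}\cdots m_\ell^{k_\ell}}.$$
Given a periodic function $\chi\colon\Z\to\C$ and integers $k>\ell\geq2$, we form the \emph{restricted sum}
$$S_{k,\ell}(\chi)=\sum_{\substack{k_1+\dots+k_\ell=k\\ k_1\geq 2}}\chi(k_1)\,\zeta(k_1,\dots,k_\ell).$$
The functions $e_\xi(r)=\xi^{r-1}$, with $\xi$ a root of unity, form a basis of the periodic functions. Throughout, $\omega=e^{2\pi i/3}$.

Three evaluations of restricted sums are known. The first goes back to Euler in depth two.

\begin{thmNoNum}[Granville and Zagier, see \cite{Gra}]
For all $k>\ell\geq2$,
\begin{equation}\label{eq:sum}
S_{k,\ell}(1)=\zeta(k).
\end{equation}
\end{thmNoNum}

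\begin{thmNoNum}[Theorem 1 in \cite{GKZ}]
For even $k>2$, the values $\zeta(r,k-r)$ with $r$ even add up to $\frac34\zeta(k)$. Equivalently,
\begin{equation}\label{eq:gkz}
S_{k,2}(e_{-1})=-\tfrac12\zeta(k).
\end{equation}
\end{thmNoNum}

\begin{thmNoNum}[Machide \cite{Mac}, in terms of the $e_\xi$]
Let
$$\mu_k=\omega^{k-2}(e_{-\bar\omega}-e_\omega)+\bar\omega^{k-2}(e_{-\omega}-e_{\bar\omega}).$$
For all $k>2$ we have, with the Legendre symbol on the right,
\begin{equation}\label{eq:mac}
S_{k,2}(\mu_k)=\Big(\frac{k-1}{3}\Big)\zeta(k).
\end{equation}
\end{thmNoNum}

\begin{example}
For $k=4$ and $k=5$, formula \eqref{eq:mac} reads
$$3\zeta(3,1)-\zeta(2,2)=0,\qquad 2\zeta(2,3)-4\zeta(4,1)=\zeta(5).$$
\end{example}

In \cite{Ma}, Ma looked for odd weight counterparts of two results of \cite{GKZ}: the period polynomial relations, and formula \eqref{eq:gkz}. He found the former, and they have since been studied further in \cite{LL} and \cite{Hir}. Formula \eqref{eq:gkz} fails in odd weight, and in its place he obtained a limit.

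\begin{thmNoNum}[Ma \cite{Ma}]
For every periodic $\chi$,
$$\lim_{k\to\infty}S_{k,2}(\chi)=\sum_{r\geq2}\chi(r)\,(\zeta(r)-1).$$
\end{thmNoNum}

This leaves open whether some other exact formula replaces \eqref{eq:gkz} in odd weight, and whether there are formulas for larger moduli or in higher depth. We answer these questions for all formulas that hold in infinitely many weights.

The first step is to find all the terms that come after Ma's limit. For a root of unity $\xi\neq1$ and an integer $m\geq1$, define two power series in $\lambda$ by
$$A_\xi(m)=\frac{\Gamma(m-\lambda)\,\Gamma(1+(1-\xi)m)}{\Gamma(m)\,\Gamma(1+(1-\xi)m-\lambda)},\qquad
B_\xi(m)=\prod_{n=1}^{m-1}\Big(1+\frac{\lambda}{n-\bar\xi m}\Big).$$
Writing $[\lambda^n]$ for the coefficient of $\lambda^n$, put
\begin{equation}\label{eq:a}
a_{k,\ell}(e_\xi;m)=1+m^{\ell-1}\,[\lambda^{\ell-1}]\big(\xi^{k-\ell}B_\xi(m)-A_\xi(m)\big).
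\end{equation}
Put also $a_{k,\ell}(1;m)=1$, and extend linearly in $\chi$. If $\chi$ has period $d$, then $a_{k,\ell}(\chi;m)$ depends on $k$ only modulo $d$.

\begin{theorem}\label{thm:1}
Fix $\ell\geq2$, a periodic function $\chi$ and an integer $M\geq1$. As $k\to\infty$,
$$S_{k,\ell}(\chi)=\sum_{m=1}^M\frac{a_{k,\ell}(\chi;m)}{m^k}+O\big((M+\tfrac12)^{-k}\big).$$
\end{theorem}

Let $K_{k,\ell}$ be the span of the functions covered by \eqref{eq:sum}, \eqref{eq:gkz} and \eqref{eq:mac}:
$$K_{k,\ell}=\begin{cases}
\langle 1,\ \mu_k,\ e_{-1}\rangle&\text{if $\ell=2$ and $k$ is even,}\\
\langle 1,\ \mu_k\rangle&\text{if $\ell=2$ and $k$ is odd,}\\
\langle 1\rangle&\text{if $\ell\geq3$.}
\end{cases}$$
This space depends on $k$ only modulo $6$.

\begin{theorem}[Linear identities]\label{thm:2}
Let $\chi_2,\dots,\chi_L$ be periodic functions, let $c\in\C$ and let $\kappa\in\Z$. If
$$S_{k,2}(\chi_2)+\dots+S_{k,L}(\chi_L)=c\,\zeta(k)$$
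for infinitely many $k\equiv\kappa\pmod 6$, then $\chi_\ell\in K_{\kappa,\ell}$ for every $\ell$.
\end{theorem}

Thus the only moduli that occur are the divisors of $6$, and in depth at least three there is nothing besides the sum formula. Our main theorem says that no further identities appear when we allow products, shifts of the weight, and coefficients that are polynomials in the weight.

\begin{theorem}[Algebraic identities]\label{thm:3}
Fix integers $\kappa$, $J\geq0$ and $L\geq2$. For $0\leq j\leq J$ and $2\leq\ell\leq L$, let $X_{j,\ell}$ be a finite set of periodic functions that are linearly independent modulo $K_{\kappa-j,\ell}$. Then a nonzero complex polynomial in the quantities
$$k,\qquad \zeta(k-j),\qquad S_{k-j,\ell}(\chi)\qquad(0\leq j\leq J,\ 2\leq\ell\leq L,\ \chi\in X_{j,\ell})$$
vanishes for only finitely many $k\equiv\kappa\pmod6$.
\end{theorem}

By \eqref{eq:sum}--\eqref{eq:mac}, any polynomial in restricted sums can be rewritten in quantities of this kind. So these three formulas generate all the identities.

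\begin{remark}
For the values $\zeta(k-j)$ alone, Theorem \ref{thm:3} is essentially a classical result of Ostrowski \cite{Ost}. The coefficients in Theorems \ref{thm:2} and \ref{thm:3} are fixed while the weight grows, and this is what makes an unconditional proof possible. We prove nothing about independence in one given weight. Nor do we settle the larger problem behind \cite{GKZ} and \cite{Ma}, the Broadhurst--Kreimer conjecture \cite{BK} on the role of period polynomials in higher depth.
\end{remark}

Section \ref{sec:back} collects the facts we use. In Section \ref{sec:one} we prove Theorem \ref{thm:1} by computing the residues of a generating function, and Section \ref{sec:ex} gives examples. In Section \ref{sec:stir} we show that the rescalings of Stirling's series and their derivatives are algebraically independent. Section \ref{sec:two} applies this to the coefficients $a_{k,\ell}(\chi;m)$ for large primes $m$ and proves Theorem \ref{thm:2}. Theorem \ref{thm:3} is deduced in Section \ref{sec:three}.

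\section{Background}\label{sec:back}

We first recall where \eqref{eq:gkz} and \eqref{eq:mac} come from. Let
$$D(x,y)=\sum_{r=2}^{k-1}\zeta(r,k-r)\,x^{r-1}y^{k-r-1},$$
so that $D(\xi y,y)=y^{k-2}S_{k,2}(e_\xi)$. The double shuffle relations in depth two (see \cite{GKZ}) say that
$$D(x+y,y)+D(x+y,x)-D(x,y)-D(y,x)=\frac{x^{k-1}-y^{k-1}}{x-y}\,\zeta(k).$$
The point $(x,y)=(1,-1)$ gives \eqref{eq:gkz}, and the point $(\omega,\bar\omega)$ gives \eqref{eq:mac}.

Next, let $k$ run through an infinite set of positive integers. We say that a sequence $s_k$ has the \emph{Dirichlet expansion} $f\colon\Z_{>0}\to\C$ if for every $M$
$$s_k=\sum_{m\leq M}f(m)m^{-k}+O\big((M+\tfrac12)^{-k}\big).$$
The expansion is unique, as one sees from the first nonzero term of a difference of two expansions. The expansion of a product is the Dirichlet convolution of the expansions. The sequence $\zeta(k-j)$ has the expansion $f(m)=m^j$.

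We also need the digamma function $\psi=\Gamma'/\Gamma$. For $u\notin(-\infty,0]$, define $\Theta(u)$ by
\begin{equation}\label{eq:theta}
\psi(1+u)=\log u+\frac1{2u}+\Theta(u).
\end{equation}
The reflection formula $\psi(1-u)-\psi(1+u)=\pi\cot\pi u-1/u$ gives
\begin{equation}\label{eq:refl}
\Theta(-u)-\Theta(u)=-2\pi i\sum_{n\geq1}e^{2\pi inu}\qquad(\operatorname{Im}u>0).
\end{equation}
The asymptotic expansion of $\Theta$ is Stirling's series
$$\theta(u)=-\sum_{n\geq1}\frac{B_{2n}}{2n}\,u^{-2n}\in\C[[u^{-1}]],$$
where the $B_{2n}$ are the Bernoulli numbers. This series is even.

A holomorphic function on a sector at infinity has a \emph{Gevrey expansion} $\sum c_nz^{-n}$ if there are constants $C,R$ such that, for every $N$, the remainder after $N$ terms is at most $CR^NN!\,|z|^{-N}$. We use three standard facts (see \cite{Bal}, \cite{MS}).
\begin{enumerate}
\item[(G1)] Gevrey expansions on a given sector can be added and multiplied.
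\item[(G2)] (Watson's lemma.) A function with Gevrey expansion $0$ on a sector of opening greater than $\pi$ vanishes identically.
\item[(G3)] For all $h\geq0$ and $\delta>0$, the derivative $\Theta^{(h)}$ has the Gevrey expansion $\theta^{(h)}$ on $|\arg u|\leq\pi-\delta$.
\end{enumerate}
Fact (G3) is obtained by rotating the path of integration in Binet's formula
$$\Theta(u)=-\int_0^\infty\Big(\frac1{e^t-1}-\frac1t+\frac12\Big)e^{-ut}\,dt.$$

Finally, we use Vinogradov's theorem \cite{Vin}: if $\alpha$ is real and irrational, then the numbers $\alpha p$ with $p$ prime are equidistributed modulo $1$.

\section{Proof of Theorem \ref{thm:1}}\label{sec:one}

Taking residues of a generating function is a familiar way to prove \eqref{eq:sum}. We do the same with a separate variable for the first entry.

\begin{proof}[Proof of Theorem \ref{thm:1}]
By linearity and \eqref{eq:sum}, we may assume that $\chi=e_\xi$ with $\xi\neq1$. For $|\lambda|<1$, consider
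$$F(t)=\sum_{N\geq1}\Big(\frac1{N-\xi t}-\frac1N\Big)\prod_{n=1}^{N-1}\Big(1+\frac\lambda{n-t}\Big).$$
Away from the poles, the $N$th term is $O(N^{|\lambda|-2})$ locally uniformly. Hence $F$ is meromorphic in $t$ and holomorphic in $\lambda$. Expanding at the origin gives
$$[\lambda^{\ell-1}]F(t)=\sum_{k>\ell}S_{k,\ell}(e_\xi)\,t^{k-\ell}.$$
The poles of $F$ lie at $t=m$ and $t=\bar\xi m$ for $m\geq1$. As $\xi\neq1$, these points are distinct and the poles are at most simple.

Only the term $N=m$ has a pole at $t=\bar\xi m$, and the principal part there is $B_\xi(m)/(m-\xi t)$.

The pole at $t=m$ comes from the terms $N=m+1+q$ with $q\geq0$. Its principal part is $\alpha/(m-t)$, where
$$\alpha=\lambda\prod_{n=1}^{m-1}\Big(1-\frac\lambda n\Big)\sum_{q\geq0}\Big(\frac1{q+1+(1-\xi)m}-\frac1{q+1+m}\Big)\binom{q+\lambda}{q}.$$
The product equals $\Gamma(m-\lambda)/(\Gamma(m)\Gamma(1-\lambda))$. For $\operatorname{Re}\lambda<0$ and $\operatorname{Re}z>0$, we have
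$$\lambda\sum_{q\geq0}\frac1{q+z}\binom{q+\lambda}q=\lambda\int_0^1x^{z-1}(1-x)^{-\lambda-1}dx=-\frac{\Gamma(z)\Gamma(1-\lambda)}{\Gamma(z-\lambda)}.$$
Taking $z=1+(1-\xi)m$ and $z=1+m$, we obtain
$$\alpha=\frac m{m-\lambda}-A_\xi(m).$$
By analytic continuation this holds for all $|\lambda|<1$.

Now take the coefficient of $\lambda^{\ell-1}t^{k-\ell}$. The two principal parts belonging to $m$ contribute
$$m^{\ell-1-k}\,[\lambda^{\ell-1}]\Big(\frac m{m-\lambda}-A_\xi(m)+\xi^{k-\ell}B_\xi(m)\Big)=\frac{a_{k,\ell}(e_\xi;m)}{m^k}.$$
After we subtract the principal parts with $m\leq M$, the function $[\lambda^{\ell-1}]F$ is holomorphic on $|t|<M+1$. Cauchy's estimate on $|t|=M+\frac12$ gives the error term.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
For $M=1$, Theorem \ref{thm:1} gives
$$\lim_{k\to\infty}S_{k,\ell}(e_\xi)=1-[\lambda^{\ell-1}]\frac{\Gamma(1-\lambda)\Gamma(2-\xi)}{\Gamma(2-\xi-\lambda)}.$$
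When $\ell=2$ this is $\psi(2)-\psi(2-\xi)=\sum_{r\geq2}\xi^{r-1}(\zeta(r)-1)$, which is Ma's limit. When $\xi=-1$ the gamma quotient is $2/((1-\lambda)(2-\lambda))$. It follows that in depth $\ell$, the sums over even and over odd first entries tend to $1-2^{-\ell}$ and $2^{-\ell}$.
\end{example}

\begin{example}
For $\ell=2$ and $\xi=-1$, formula \eqref{eq:a} becomes
$$a_{k,2}(e_{-1};m)=-\frac12+\big((-1)^k-1\big)\,m\sum_{m<n<2m}\frac1n.$$
For even $k$ this is constant, as \eqref{eq:gkz} requires. For odd $k$ it measures the failure of \eqref{eq:gkz}:
$$\sum_{r\text{ even}}\zeta(r,k-r)=\frac34\zeta(k)+\frac23\cdot2^{-k}+\frac{27}{20}\cdot3^{-k}+O(4^{-k}).$$
By Theorem \ref{thm:3}, there is no algebraic relation over $\C(k)$ between this sum and $\zeta(k)$ that holds for infinitely many odd $k$.
\end{example}

\begin{example}
The function $\mu_k(r)$ takes the following values.
\begin{center}
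\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$r\bmod 6$&0&1&2&3&4&5\\ \hline
$k\equiv0\pmod3$&$-1$&0&$-1$&$-3$&2&3\\ \hline
$k\equiv1\pmod3$&$-1$&0&$-1$&3&2&$-3$\\ \hline
$k\equiv2\pmod3$&2&0&2&0&$-4$&0\\ \hline
\end{tabular}
\end{center}
From the table one reads off which spaces $K_{k,2}$ contain the characteristic function of a residue class. By Theorem \ref{thm:2}, the sum over a single class modulo $d\geq2$ is a fixed multiple of $\zeta(k)$ for infinitely many $k$ in just three cases, all in depth two and even weight. They are the two classes modulo $2$, and
$$\sum_{r\equiv4\ (6)}\zeta(r,k-r)=\frac1{12}\zeta(k)\qquad(k\equiv2\bmod 6).$$
\end{example}

\section{Independence of Stirling series}\label{sec:stir}

The next lemma is a relative of H\"older's theorem that the gamma function satisfies no algebraic differential equation. The idea of differentiating a relation by means of the Stokes phenomenon comes from \'Ecalle's alien calculus (see \cite{MS}). We give a direct argument.

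\begin{lemma}\label{lem:stir}
Let $W$ be a finite set of nonzero complex numbers, no two of which are opposite. Then the formal series $\theta^{(h)}(wz)$, for $w\in W$ and $h\geq0$, are algebraically independent over $\C(z)$.
\end{lemma}

\begin{proof}
Suppose not. Among the nonzero polynomials over $\C[z^{-1}]$ in variables $T_{w,h}$ that vanish at $T_{w,h}=\theta^{(h)}(wz)$, choose $P$ of least total degree. Let $H$ bound the indices $h$ occurring in $P$, and choose $w_0$ such that some $T_{w_0,h}$ occurs.

After rotating $z$, we may assume that $w_0$ lies on the positive imaginary axis. Since $\theta$ is even, we may also change the sign of any $w$. So we may assume that $W=W_0\cup W_1$, where $W_0$ lies on the positive imaginary axis and contains $w_0$, and the elements of $W_1$ have positive real part.

Let $\mathbf T(z)$ be the vector with entries $\Theta^{(h)}(wz)$ for $w\in W$ and $0\leq h\leq H$. Let $\mathbf T^*(z)$ be obtained from it by changing the entries with $w\in W_0$ to $(-1)^h\Theta^{(h)}(-wz)$. The arguments of the elements of $W_0\cup W_1$ lie in an interval of length less than $\pi$, and so do those of $(-W_0)\cup W_1$. By (G3), each of $\mathbf T$ and $\mathbf T^*$ therefore has the Gevrey expansion $(\theta^{(h)}(wz))_{w,h}$ on some sector of opening greater than $\pi$ containing the positive real axis. By (G1) and (G2),
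\begin{equation}\label{eq:two}
P(\mathbf T(z))=P(\mathbf T^*(z))=0\qquad\text{for large }z>0.
\end{equation}

Differentiating \eqref{eq:refl}, we find that
$$\mathbf T^*(z)=\mathbf T(z)+\sum_\nu \mathbf v_\nu\,e^{-2\pi\nu z}.$$
Here $\nu$ runs through the discrete set of positive integer multiples of the numbers $|w|$ with $w\in W_0$. The entry of $\mathbf v_\nu$ at $(w,h)$ is $-2\pi i\,(2\pi i\nu/|w|)^h$ if $w\in W_0$ and $\nu/|w|\in\Z$, and is zero otherwise.

We claim that the $\mathbf v_\nu$ span all vectors supported on $W_0\times\{0,\dots,H\}$. A nonzero linear form on this space that kills them all would give polynomials $g_w$ $(w\in W_0)$, not all zero, such that
$$\sum_{w\in W_0,\ \nu/|w|\in\Z}g_w(\nu)=0\qquad\text{for every }\nu.$$
Take the smallest $|w|$ with $g_w\neq0$, and put $\nu=p|w|$ with $p$ prime. If $|w'|>|w|$ and $\nu/|w'|\in\Z$, then $|w|/|w'|$ is a fraction with denominator exactly $p$. For each $w'$ this happens for at most one $p$. Thus $g_w(p|w|)=0$ for all large primes $p$, which is impossible. This proves the claim.

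As $P$ involves some $T_{w_0,h}$, there is a least $\nu$ for which the derivative $Q$ of $P$ in the direction $\mathbf v_\nu$ is a nonzero polynomial. The polynomial $P$ is invariant under translation along $\mathbf v_{\nu'}$ for every $\nu'<\nu$. Taylor's formula then gives, for some $\varepsilon>0$,
$$P(\mathbf T^*(z))-P(\mathbf T(z))=e^{-2\pi\nu z}\big(Q(\mathbf T(z))+O(e^{-\varepsilon z})\big)\qquad(z\to+\infty).$$
By \eqref{eq:two}, $Q(\mathbf T(z))$ is exponentially small, so its asymptotic expansion is zero. In other words, $Q$ vanishes at $T_{w,h}=\theta^{(h)}(wz)$. This contradicts the minimality of the degree of $P$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:two}

Both remaining theorems rest on the following statement. The shifts $j$ and the restriction to primes are needed only for Theorem \ref{thm:3}.

\begin{proposition}\label{prop:key}
Fix an integer $k$ and periodic functions $\chi_{j,\ell}$ for $0\leq j\leq J$ and $2\leq\ell\leq L$. Suppose that there is a polynomial $g$ such that
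\begin{equation}\label{eq:key}
\sum_{j,\ell}m^j\,a_{k-j,\ell}(\chi_{j,\ell};m)=g(m)\qquad\text{for all primes }m.
\end{equation}
Then $\chi_{j,\ell}\in K_{k-j,\ell}$ for all $j$ and $\ell$.
\end{proposition}

\begin{proof}
If $\chi\in K_{k-j,\ell}$, then $a_{k-j,\ell}(\chi;m)$ is independent of $m$. This follows from \eqref{eq:sum}--\eqref{eq:mac}, Theorem \ref{thm:1} and the uniqueness of Dirichlet expansions. So we are free to change $\chi_{j,\ell}$ by elements of $K_{k-j,\ell}$. Write $\chi_{j,\ell}=\sum_\xi c_{j,\ell,\xi}\,e_\xi$. We may then assume that
\begin{equation}\label{eq:norm}
c_{j,\ell,1}=0,\qquad c_{j,2,\omega}=0,\qquad c_{j,2,-1}=0\ \text{ if $k-j$ is even,}
\end{equation}
and we have to show that all the coefficients vanish.

For $w\notin(-\infty,0]$, put
$$G_w(\lambda)=\frac{\Gamma(1+wm+\lambda)}{\Gamma(1+wm)}=\exp\sum_{h\geq0}\frac{\lambda^{h+1}}{(h+1)!}\,\psi^{(h)}(1+wm).$$
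Then
\begin{equation}\label{eq:AB}
A_\xi(m)=\frac m{m-\lambda}\,\frac{G_1(-\lambda)}{G_{1-\xi}(-\lambda)},\qquad
B_\xi(m)=\frac{(1-\bar\xi)m}{(1-\bar\xi)m+\lambda}\,\frac{G_{1-\bar\xi}(\lambda)}{G_{-\bar\xi}(\lambda)}.
\end{equation}
When we substitute \eqref{eq:theta}, the terms $\log m$ cancel in each quotient. Hence \eqref{eq:key} is a polynomial relation between $m^{\pm1}$ and finitely many of the numbers $\Theta^{(h)}(wm)$. It holds for arbitrarily large $m$, so it also holds for the asymptotic expansions. That is, it remains true when $m$ is replaced by a variable $z$ and $\Theta^{(h)}(wm)$ by
$$T_{w,h}=\theta^{(h)}(wz).$$
By Lemma \ref{lem:stir}, we may treat the $T_{w,h}$ as indeterminates over $\C(z)$, subject only to $T_{-w,h}=(-1)^hT_{w,h}$.

\medskip
\noindent\textbf{Depth at least three.} Suppose that $L\geq3$. We show that all $c_{j,L,\xi}$ vanish. By descending induction this reduces the proof to the case $L=2$.

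Up to factors in $1+\lambda\,\C[z^{-1}][[\lambda]]$, the expansions of $A_\xi$ and $B_\xi$ are
\begin{align*}
&\exp\sum_{h\geq0}\frac{(-1)^h\lambda^{h+1}}{(h+1)!}\,(T_{1-\xi,h}-T_{1,h}),\\
&\exp\sum_{h\geq0}\frac{\lambda^{h+1}}{(h+1)!}\,(T_{1-\bar\xi,h}-T_{-\bar\xi,h}).
\end{align*}
Let $\tilde A_\xi$ and $\tilde B_\xi$ be the coefficients of $\lambda^{L-1}$ in these two exponentials. Give $T_{w,h}$ degree $h+1$ and $z$ degree $0$. The part of degree $L-1$ of our relation is
$$\sum_jz^{j+L-1}\sum_{\xi\neq1}c_{j,L,\xi}\big(\xi^{k-j-L}\tilde B_\xi-\tilde A_\xi\big)=0.$$
The polynomials $\tilde A_\xi$ and $\tilde B_\xi$ have constant coefficients, so the inner sum vanishes for each $j$.

Observe that for every root of unity $\eta\neq1$, the number $1-\eta$ has positive real part and differs from $\pm1$. Let $\xi\neq\pm1$, and consider the monomial $T_{1-\xi,0}^{L-2}\,T_{1,0}$. It occurs in $\tilde A_\xi$ with a nonzero coefficient. It occurs in no other $\tilde A_\eta$, since $1-\eta=\pm(1-\xi)$ forces $\eta=\xi$. Among the $\tilde B_\eta$, only $\tilde B_{-1}$ involves $T_{1,0}$, and it does not involve $T_{1-\xi,0}$. Therefore $c_{j,L,\xi}=0$.

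Only $\xi=-1$ is left. The monomial $T_{2,0}^{L-1}$ has the same nonzero coefficient in $\tilde A_{-1}$ and $\tilde B_{-1}$, whereas $T_{2,0}^{L-3}\,T_{2,1}$ has opposite nonzero coefficients in them. So $\pm\tilde B_{-1}-\tilde A_{-1}\neq0$ for either sign, and $c_{j,L,-1}=0$.

\medskip
\noindent\textbf{Depth two.} Now let $L=2$. Here we also need the exponentially small terms. In the vector space with basis $[w]$, $w\in\C$, put
\begin{equation}\label{eq:R}
R_j=\sum_{\xi\neq1}c_{j,2,\xi}\Big(\xi^{k-j-2}\big([1-\bar\xi]-[-\bar\xi]\big)-[1-\xi]+[1]\Big),
\end{equation}
and define polynomials $p_w$ by $\sum_jz^{j+1}R_j=\sum_wp_w(z)[w]$. By \eqref{eq:AB} and \eqref{eq:theta}, relation \eqref{eq:key} says that
\begin{equation}\label{eq:dep2}
\sum_wp_w(m)\,\Theta(wm)
\end{equation}
agrees with a polynomial in $m$ at all primes. Lemma \ref{lem:stir} gives $p_w+p_{-w}=0$ for every $w$.

If $p_w\neq0$, then both $w$ and $-w$ occur in \eqref{eq:R}. One of them has real part at most $0$, so it is of the form $-\bar\xi$ with $\xi\neq1$. Hence $w$ is a root of unity other than $\pm1$. By \eqref{eq:refl}, the sum \eqref{eq:dep2} equals
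\begin{equation}\label{eq:q}
2\pi i\sum_{\operatorname{Im}w>0}p_w(m)\,\frac{q_w^m}{1-q_w^m},\qquad q_w=e^{2\pi iw}.
\end{equation}
This tends to $0$ and agrees with a polynomial at the primes, so it vanishes at all primes.

Collect the terms of \eqref{eq:q} that have the same value of $q_w$. We claim that the resulting coefficients are all zero. If not, consider the values $q_w$ of largest modulus among those with a nonzero coefficient. A single such value would dominate the sum. So there are two of them, and they are $q_w\neq q_{-\bar w}$ for some $w$. Their quotient is $e^{2\pi i\alpha}$ with $\alpha=w+\bar w$. The real number $\alpha$ is an algebraic integer not in $\Z$, so it is irrational. The vanishing of \eqref{eq:q} shows that, along the primes, $e^{2\pi i\alpha m}$ differs from a rational function of $m$ by $o(1)$. It therefore converges, contrary to Vinogradov's theorem. This proves the claim.

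For distinct roots of unity $w,w'$ in the upper half plane, $q_w=q_{w'}$ holds only when $\{w,w'\}=\{\omega,-\bar\omega\}$. We conclude that each $R_j$ is a multiple of
\begin{equation}\label{eq:hex}
[\omega]+[\bar\omega]-[-\omega]-[-\bar\omega].
\end{equation}

Fix $j$, and write $c_\xi=c_{j,2,\xi}$ and $n=k-j-2$. We compare coefficients in \eqref{eq:R} and \eqref{eq:hex}, using \eqref{eq:norm}. Note that if $\eta$ and $1-\eta$ both have modulus one, then both are primitive sixth roots of unity.
\begin{itemize}
\item If $\xi^6\neq1$, the coefficient of $[-\bar\xi]$ in $R_j$ is $-\xi^nc_\xi$. So $c_\xi=0$.
\item The coefficient of $[2]$ is $((-1)^n-1)c_{-1}$. So $c_{-1}=0$ for odd $n$. For even $n$ this is part of \eqref{eq:norm}.
\item The coefficient of $[1-\bar\omega]$ is $\omega^nc_\omega-c_{\bar\omega}$. Since $c_\omega=0$, we get $c_{\bar\omega}=0$.
\item The coefficient of $[1]$ is now $c_{-\omega}+c_{-\bar\omega}$. So $c_{-\bar\omega}=-c_{-\omega}$.
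\item The coefficients of $[\omega]$ and $[\bar\omega]$ are $-(-\bar\omega)^nc_{-\bar\omega}$ and $-(-\omega)^nc_{-\omega}$. They are equal, so $(\omega^n+\bar\omega^n)c_{-\omega}=0$.
\end{itemize}
As $\omega^n+\bar\omega^n$ is $2$ or $-1$, all the $c_\xi$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $d$ be a common period of the $\chi_\ell$ that is divisible by $6$. The identity holds for infinitely many $k$ in some class $k_0$ modulo $d$, with $k_0\equiv\kappa\pmod6$. By Theorem \ref{thm:1} and the uniqueness of Dirichlet expansions,
$$\sum_{\ell=2}^La_{k_0,\ell}(\chi_\ell;m)=c\qquad\text{for all }m\geq1.$$
Now apply Proposition \ref{prop:key} with $J=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:three}

To pass from linear to algebraic independence, we use a simple case of the Jacobian criterion of Shapiro and Sparer \cite{SS}. We include the proof.

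\begin{lemma}\label{lem:jac}
Let $f_1,\dots,f_N\colon\Z_{>0}\to\C$ be functions whose restrictions to the primes are linearly independent. Then they are algebraically independent over $\C$ with respect to Dirichlet convolution.
\end{lemma}

\begin{proof}
Suppose not, and let $P\neq0$ have least degree among the polynomials with $P(f_1,\dots,f_N)=0$. Put $g_n=(\partial_nP)(f_1,\dots,f_N)$. By minimality the $g_n$ are not all zero. Let $m_0$ be the least integer at which one of them is nonzero.

The convolution ring is the ring of formal power series in one variable for each prime $p$. The partial derivative with respect to that variable is $(D_pf)(m)=v_p(pm)f(pm)$. Applying $D_p$ to our relation gives $\sum_ng_n*D_pf_n=0$. Evaluating at $m_0$, we get
$$\sum_ng_n(m_0)\,f_n(p)=0$$
for every prime $p$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
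Let $P$ be a polynomial in the given quantities that vanishes for infinitely many $k\equiv\kappa\pmod6$. We must show that $P=0$. Let $d$ be a multiple of $6$ and a common period of all the functions involved. We restrict to an infinite set of such $k$ lying in one class $k_0$ modulo $d$. By Theorem \ref{thm:1}, the sequences $\zeta(k-j)$ and $S_{k-j,\ell}(\chi)$ have the Dirichlet expansions
$$m\mapsto m^j\qquad\text{and}\qquad m\mapsto m^j\,a_{k_0-j,\ell}(\chi;m).$$
Call these functions $f_1,\dots,f_N$.

Their restrictions to the primes are linearly independent. Indeed, a linear relation between them has the form \eqref{eq:key}, with $\chi_{j,\ell}$ in the span of $X_{j,\ell}$. Proposition \ref{prop:key} gives $\chi_{j,\ell}\in K_{\kappa-j,\ell}$. By the hypothesis on $X_{j,\ell}$, the coefficients of the restricted sums in the relation all vanish. What remains is a polynomial that vanishes at every prime, so it is zero as well. By Lemma \ref{lem:jac}, the $f_n$ are algebraically independent.

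Write $P=\sum_{e=0}^Ek^eP_e$, where the $P_e$ do not involve the variable $k$, and put $h_e=P_e(f_1,\dots,f_N)$. If $P\neq0$, then the $h_e$ are not all zero. Let $M$ be the least integer at which one of them is nonzero. On our set of weights,
$$0=\Big(\sum_{e=0}^Eh_e(M)\,k^e\Big)M^{-k}+O\big(k^E(M+\tfrac12)^{-k}\big).$$
The polynomial in parentheses is nonzero, so this is impossible for large $k$. Hence $P=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal}
Balser, W.
\textit{Formal power series and linear systems of meromorphic ordinary differential equations},
Universitext, Springer, 2000

\bibitem{BK}
Broadhurst, D., Kreimer, D.
\textit{Association of multiple zeta values with positive knots via Feynman diagrams up to 9 loops},
Phys. Lett. B 393, 403--412, 1997

\bibitem{GKZ}
Gangl, H., Kaneko, M., and Zagier, D.
\textit{Double zeta values and modular forms},
in Automorphic Forms and Zeta Functions, World Scientific, 71--106, 2006

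\bibitem{Gra}
Granville, A.
\textit{A decomposition of Riemann's zeta-function},
in Analytic Number Theory, London Math. Soc. Lecture Note Ser. 247, 95--101, 1997

\bibitem{Hir}
Hirose, M.
\textit{Modular phenomena for regularized double zeta values},
arXiv:2003.05236

\bibitem{LL}
Li, J., Liu, F.
\textit{Motivic double zeta values of odd weight},
arXiv:1710.02244

\bibitem{Ma}
Ma, D.
\textit{Period polynomial relations between formal double zeta values of odd weight},
arXiv:1409.7717

\bibitem{Mac}
Machide, T.
\textit{Some restricted sum formulas for double zeta values},
Proc. Japan Acad. Ser. A 89, 51--54, 2013

\bibitem{MS}
Mitschi, C., Sauzin, D.
\textit{Divergent series, summability and resurgence I},
Lecture Notes in Math. 2153, Springer, 2016

\bibitem{Ost}
Ostrowski, A.
\textit{\"Uber Dirichletsche Reihen und algebraische Differentialgleichungen},
Math. Z. 8, 241--298, 1920

\bibitem{SS}
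Shapiro, H. N., Sparer, G. H.
\textit{On algebraic independence of Dirichlet series},
Comm. Pure Appl. Math. 39, 695--745, 1986

\bibitem{Vin}
Vinogradov, I. M.
\textit{The method of trigonometrical sums in the theory of numbers},
Interscience, 1954

\end{thebibliography}

\end{document}
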